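\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{A short proof of factoriality of nodal threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{The ground field is $\mathbb{C}$ throughout.}

\begin{document}

\begin{abstract}
We give a short proof of Cheltsov's theorems that a nodal
hypersurface of degree $n$ in $\mathbb{P}^{4}$ is factorial if it
has fewer than $(n-1)^{2}$ nodes, and that a nodal double solid
with branch surface of degree $2r$ is factorial if it has fewer
than $(2r-1)r$ nodes. After the classical reduction to
interpolation at the nodes, the proof needs only linear algebra and
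the splitting of a binary form into linear factors.
\end{abstract}

\maketitle

\section{Introduction.}
\label{section:introduction}

A nodal 3-fold\footnote{That is, a projective 3-fold with no
singularities other than ordinary double points, or nodes.} can
carry Weil divisors no positive multiple of which is Cartier. If it
carries none, it is called $\mathbb{Q}$-factorial. Whether this is
so depends on the position of the nodes, and in the two most
studied families the dependence is known exactly.

Let $S\subset\mathbb{P}^{3}$ be a nodal surface of degree $2r$, let
$\pi:X\to\mathbb{P}^{3}$ be the double cover with branch surface
$S$, and let $V\subset\mathbb{P}^{4}$ be a nodal hypersurface of
degree $n\ge 2$. The defect formulas of Clemens \cite{Cl83} and
Werner \cite{We87} give the following criterion (see also
\cite{Di90}, \cite{Cy01}).

\begin{proposition}
\label{proposition:defect}
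Let $r\ge 2$ and $n\ge 3$. The 3-fold $X$ is
$\mathbb{Q}$-factorial exactly when $\mathrm{Sing}(S)$ imposes
independent conditions on forms of degree $3r-4$. The 3-fold $V$ is
$\mathbb{Q}$-factorial exactly when $\mathrm{Sing}(V)$ imposes
independent conditions on forms of degree $2n-5$.
\end{proposition}

The problem is to deduce this independence from the number of nodes
alone. In \cite{Ch05} Cheltsov did so for
$|\mathrm{Sing}(X)|\le\frac{(2r-1)r}{3}$ and for
$|\mathrm{Sing}(V)|\le\frac{(n-1)^{2}}{4}$. He also conjectured
two stronger statements, which he later established in \cite{Ch09}
and \cite{Ch10}. Our aim is a short proof of these statements, and
so of the main theorems of \cite{Ch05}.

\begin{theorem}
\label{theorem:first}
If $|\mathrm{Sing}(X)|<(2r-1)r$, then
$\mathrm{Cl}(X)=\mathrm{Pic}(X)$, and this group is generated by
$\pi^{*}\mathcal{O}_{\mathbb{P}^{3}}(1)$.
\end{theorem}

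\begin{theorem}
\label{theorem:second}
If $|\mathrm{Sing}(V)|<(n-1)^{2}$, then
$\mathrm{Cl}(V)=\mathrm{Pic}(V)$, and this group is generated by
$\mathcal{O}_{V}(1)$.
\end{theorem}

The following examples from \cite{Ch05} show that both bounds are
sharp.

\begin{example}
\label{example:sharp}
Take general forms of the degrees shown by the subscripts. The
double solid $u^{2}=a_{r}^{2}+b_{1}c_{2r-1}$ has $(2r-1)r$ nodes,
and its divisor $b_{1}=u-a_{r}=0$ is not $\mathbb{Q}$-Cartier. The
hypersurface $a_{1}f_{n-1}+b_{1}g_{n-1}=0$ in $\mathbb{P}^{4}$ has
$(n-1)^{2}$ nodes, and its divisor $a_{1}=b_{1}=0$ is not
$\mathbb{Q}$-Cartier.
\end{example}

Like the earlier proofs, ours starts from
Proposition~\ref{proposition:defect}. Both theorems then come from
one statement about finite sets, which we prove in
Section~\ref{section:points} without quoting any result.

\begin{theorem}
\label{theorem:points}
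Let $d\ge e\ge 2$ be integers, and let
$\Sigma\subset\mathbb{P}^{N}$ be the set of common zeros of some
forms of degree $d$. If $|\Sigma|<de$, then $\Sigma$ imposes
independent conditions on forms of degree $d+e-3$.
\end{theorem}

The arguments of \cite{Ch05}, \cite{Ch09} and \cite{Ch10} project
the nodes to a plane and split off the subsets whose images lie on
curves of small degree. These subsets are treated by a vanishing
theorem or by the Cayley--Bacharach theorem, and the remaining
points by a base point freeness theorem that goes back to Bese
\cite{Bes83}.

The simplest earlier proof known to us, and the closest to ours, is
due to Kloosterman \cite[\S\S2, 4]{Kl22}. He attaches an Artinian
Gorenstein algebra to a dependent set of nodes, bounds its Hilbert
function from below, and sums the bounds. We take this plan from
him, and we arrive at the same bounds. The difficulty lies in
proving them. Kloosterman derives them from Macaulay's growth
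theorem \cite{Mac27} and Gotzmann's persistence theorem
\cite{Go78}, in the manner of Green's work on the
Noether--Lefschetz locus \cite{Gr89}. Theorem~\ref{theorem:points}
can also be derived from the much stronger Eisenbud--Green--Harris
conjecture \cite{EGH93}, a proof of which is announced in
\cite{OAI26}.

Our contribution is the proof of Lemma~\ref{lemma:main}, a short
induction that makes both Macaulay's and Gotzmann's theorems
unnecessary. It uses two old devices. One is Stanley's passage from
a Gorenstein algebra $A$ to $A/(0:\ell)$ for a linear form $\ell$
(see \cite[Lemma~3]{MNZ08}). The other is the factoring of a binary
relation, familiar from Sylvester's work on binary forms (see
\cite{Re10}). The point is to choose $\ell$ among the factors of
such a relation, instead of taking it general.

\section{Preliminaries.}
\label{section:preliminaries}

Two standard facts serve only to pass from
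$\mathbb{Q}$-factoriality to the generator of the class group. The
first is the Grothendieck--Lefschetz theorem (see
\cite[Expos\'e~XII, Corollaire~3.7]{SGA2}).

\begin{theorem}
\label{theorem:Lefschetz}
For every hypersurface $Y\subset\mathbb{P}^{4}$, smooth or not, the
group $\mathrm{Pic}(Y)$ is generated by $\mathcal{O}_{Y}(1)$.
\end{theorem}

\begin{remark}
\label{remark:local}
The class group of the local ring of a 3-fold at a node embeds in
the class group of its completion, which is $\mathbb{Z}$. So it has
no torsion, and $\mathrm{Cl}=\mathrm{Pic}$ on every
$\mathbb{Q}$-factorial nodal 3-fold.
\end{remark}

Now we fix the algebraic notation. Let
$R=\mathbb{C}[x_{1},\ldots,x_{N}]$, and let $R_{k}$ be the space of
forms of degree $k$. A non-zero linear function
$\phi:R_{s}\to\mathbb{C}$ defines a homogeneous ideal
$I=I(\phi)$ by
$$
I_{k}=\{g\in R_{k}\ :\ \phi(gh)=0\ \text{for all}\ h\in R_{s-k}\}
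$$
for $k\le s$, and $I_{k}=R_{k}$ for $k>s$. Put $A=A(\phi)=R/I$. By
construction $\phi(gh)$ is a non-degenerate pairing between $A_{k}$
and $A_{s-k}$. Therefore
\begin{equation}
\label{equation:symmetry}
\dim A_{k}=\dim A_{s-k}\ge 1\quad\text{for}\quad 0\le k\le s,
\end{equation}
where the inequality holds because $A_{k}A_{s-k}=A_{s}\ne 0$.

\section{Points in $\mathbb{P}^{N}$.}
\label{section:points}

This section contains the proof of Theorem~\ref{theorem:points}. We
keep the notation $\phi$, $s$, $I$, $A$.

\begin{lemma}
\label{lemma:main}
Suppose that the forms in $I_{d}$ have no common zero in
$\mathbb{P}^{N-1}$. Then
$$
\dim A_{k}\ge\min(k+1,\ s-d+2)\quad\text{for}\quad 0\le k\le s/2.
$$
\end{lemma}

\begin{proof}
We use induction on $k$, for all $s$ and $\phi$ at once. If $k=0$
or $s<d$, the claim follows from \eqref{equation:symmetry}. So we
may assume that $k\ge 1$, $s\ge d$ and $\dim A_{k}\le k$.

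There are linearly independent $x,y\in A_{1}$. Otherwise
$x_{2},\ldots,x_{N}\in I$ in suitable coordinates; a form in
$I_{d}$ that does not vanish at $(1:0:\ldots:0)$ then gives
$x_{1}^{d}\in I$, so that $A_{d}=0$, contrary to
\eqref{equation:symmetry}.

The $k+1$ elements $x^{k},x^{k-1}y,\ldots,y^{k}$ of $A_{k}$ satisfy
a non-trivial linear relation. It is a binary form in $x$ and $y$,
and factoring it we get
$$
\ell_{1}\cdots\ell_{k}=0\quad\text{with}\quad 0\ne\ell_{i}\in A_{1}.
$$
If $\ell_{i}A_{k-1}=A_{k}$ for every $i$, then
$\ell_{i}A_{j}=A_{j+1}$ for every $i$ and every $j\ge k-1$. This
gives $A_{2k-1}=\ell_{1}\cdots\ell_{k}A_{k-1}=0$, again contrary to
\eqref{equation:symmetry}. Thus $\ell A_{k-1}\subsetneq A_{k}$ for
some linear form $\ell\notin I$.

As $\ell\notin I$, the function $\psi(g)=\phi(\ell g)$ on $R_{s-1}$
is not zero. Its ideal is $I(\psi)=\{g:\ell g\in I\}$. Hence
$I(\psi)\supseteq I$ and $A(\psi)_{k-1}\cong\ell A_{k-1}$. Since
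$k-1\le(s-1)/2$, the induction hypothesis applies to $\psi$, and
$$
\dim A_{k}\ge 1+\dim A(\psi)_{k-1}\ge 1+\min(k,\ s-d+1),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:points}]
Choose coordinates in which the hyperplane $x_{0}=0$ misses
$\Sigma$. Setting $x_{0}=1$, we regard $\Sigma$ as a subset of
$\mathbb{C}^{N}$. Suppose that the conditions are dependent. Then
there are numbers $c_{P}$, not all zero, such that the function
$$
\lambda(g)=\sum_{P\in\Sigma}c_{P}\,g(P)
$$
vanishes on all polynomials $g\in R$ of degree at most $d+e-3$.
Polynomials take arbitrary values on a finite set, so
$\lambda\ne 0$. Let $s$ be the least integer with
$\lambda(R_{s})\ne 0$; then $s\ge d+e-2$. Put
$\phi=\lambda\vert_{R_{s}}$, $I=I(\phi)$ and $A=A(\phi)$. For
forms $g_{i}\in R_{i}$ we have the implication
\begin{equation}
\label{equation:top}
g=g_{0}+\cdots+g_{k}\ \text{vanishes on}\ \Sigma
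\quad\Longrightarrow\quad g_{k}\in I.
\end{equation}
This is trivial for $k>s$. For $k\le s$ and $h\in R_{s-k}$, the
minimality of $s$ gives $\phi(g_{k}h)=\lambda(gh)=0$.

Take forms whose classes are a basis of $A$. The top degree part of
a non-trivial linear combination of them is not in $I$. So by
\eqref{equation:top} they are linearly independent as functions on
$\Sigma$, and $|\Sigma|\ge\dim A$.

Next, let $F$ run over the forms of degree $d$ that define
$\Sigma$. The forms $F(0,x_{1},\ldots,x_{N})$ lie in $I_{d}$ by
\eqref{equation:top}, and they have no common zero in
$\mathbb{P}^{N-1}$ by the choice of $x_{0}$. Now
Lemma~\ref{lemma:main} and \eqref{equation:symmetry} give
$\dim A_{k}\ge\min(k+1,\ s-k+1,\ e)$ for $0\le k\le s$. Thus the
dimensions of $A_{0},\ldots,A_{d+e-2}$ are at least
$$
1,\ 2,\ \ldots,\ e-1,\
\underbrace{e,\ \ldots,\ e}_{d-e+1},\
e-1,\ \ldots,\ 2,\ 1.
$$
These numbers add up to $de$. Hence $|\Sigma|\ge de$, a
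contradiction.
\end{proof}

\section{Double solids.}
\label{section:double-solids}

Here we deduce Theorem~\ref{theorem:first}. Let $f=0$ be the
equation of $S$. The map $\pi$ identifies $\mathrm{Sing}(X)$ with
$\mathrm{Sing}(S)$, which is the set of common zeros of the partial
derivatives of $f$. If $r=1$, the hypothesis says that $X$ is
smooth. If $r\ge 2$, we apply Theorem~\ref{theorem:points} with
$d=2r-1$ and $e=r$. Since $d+e-3=3r-4$,
Proposition~\ref{proposition:defect} shows that $X$ is
$\mathbb{Q}$-factorial. In both cases
$\mathrm{Cl}(X)=\mathrm{Pic}(X)$ by Remark~\ref{remark:local}.

It is well known that $\pi^{*}\mathcal{O}_{\mathbb{P}^{3}}(1)$
generates $\mathrm{Pic}(X)$; we include an argument for
completeness. Let $Y\subset\mathbb{P}^{4}$ be the hypersurface
$w^{2r}=f$. The 3-fold $X$ has the equation $u^{2}=f$, and
$u=w^{r}$ defines the quotient map $q:Y\to X$ for the group
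$\mu_{r}$ acting on $w$. Take a line bundle $L$ on $X$. By
Theorem~\ref{theorem:Lefschetz}, after twisting $L$ by a power of
$\pi^{*}\mathcal{O}_{\mathbb{P}^{3}}(1)$ we may assume that
$q^{*}L$ has a nowhere vanishing section. This section is unique up
to a scalar, so $\mu_{r}$ acts on it by a character. The character
is trivial, because $\mu_{r}$ acts trivially on the fiber of
$q^{*}L$ at a point with $w=0$. So the section descends to $X$ and
trivializes $L$. This proves Theorem~\ref{theorem:first}.

\section{Hypersurfaces in $\mathbb{P}^{4}$.}
\label{section:hypersurfaces}

It remains to deduce Theorem~\ref{theorem:second}. If $n=2$, the
hypothesis says that $V$ is smooth. Let $n\ge 3$. The partial
derivatives of the equation of $V$ cut out $\mathrm{Sing}(V)$, so
Theorem~\ref{theorem:points} applies with $d=e=n-1$. Since
$d+e-3=2n-5$, Proposition~\ref{proposition:defect} shows that $V$
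is $\mathbb{Q}$-factorial. In both cases
$\mathrm{Cl}(V)=\mathrm{Pic}(V)$ by Remark~\ref{remark:local}, and
$\mathcal{O}_{V}(1)$ generates this group by
Theorem~\ref{theorem:Lefschetz}. This proves
Theorem~\ref{theorem:second}.

\end{document}
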